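\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\newcommand{\wh}{\widehat}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}
\newcommand{\cl}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BM}{\mathbb{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\He}{\mathrm{He}}

\title{Limit Theorems for Conservative Flows on L\'evy Chaos\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partial sums of a stationary sequence obtained by letting an infinite-measure dynamical system act on the kernel of a $p$-tuple stochastic integral. The returns of the system to a distinguished set are governed by a parameter $\beta\in(0,1)$. When $p(1-\beta)<1$ we prove weak convergence to a Hermite process for every order $p$, which settles a conjecture of Bai. When $p(1-\beta)\ge 1$, the boundary case included, we prove weak convergence to a Brownian motion with no moment condition beyond the second. The integrator may be any centered homogeneous infinitely divisible random measure of finite variance, and the kernel may be any square-integrable function over the distinguished set. The theorems extend to all square-integrable functionals of the random measure on that set, with $p$ the lowest order in the chaos expansion. For infinite expansions, a further condition is used only for tightness in the Brownian case.
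\end{abstract}

\textbf{MSC Classification (2020)}: 60F17, 60G18, 60H05, 37A40.

\section{Introduction}\label{Sec:Intro}

The memory of a centered stationary sequence $(X_k)$ with finite variance can be read from the scaling limit of its partial sums \cite{Sam}. Short memory usually leads to the normalization $n^{1/2}$ and a Brownian limit. Long memory calls for a normalization that is regularly varying with an index $H\in(1/2,1)$, and the limit is then an $H$-self-similar process which need not be Gaussian. For functions of a Gaussian sequence, the outcome is decided by the decay of the covariance and the lowest order in the Hermite expansion \cite{BM,DM,Taq}. The long-memory limits are the Hermite processes
\begin{equation}\label{eq:Herm}
Z_{p,\beta}(t)=a_{p,\beta}\int_{\R^p}'\Big(\int_0^t\prod_{j=1}^p(s-v_j)_+^{\beta/2-1}ds\Big)W(dv_1)\cdots W(dv_p),\qquad 1-\frac1p<\beta<1 .
\end{equation}
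Here $W$ is Gaussian white noise, the prime removes the diagonals, and, with $\mathrm B$ the beta function,
\begin{equation}\label{eq:H}
H=1-\frac{p(1-\beta)}2,\qquad a_{p,\beta}=\Big(\frac{H(2H-1)}{p!\,\mathrm B(\beta/2,1-\beta)^p}\Big)^{1/2},
\end{equation}
so that $\E Z_{p,\beta}(1)^2=1$.

Memory can also be produced by recurrence. Let $T$ preserve an infinite measure $\mu$ on a space $E$. Let $A$ be a set of finite measure for which $\mu(A\cap T^{-n}A)$ decays roughly like $n^{\beta-1}$; the precise condition is Assumption \ref{ass:dyn}. Given an infinitely divisible random measure $M$ controlled by $\mu$ and a kernel $f$ vanishing outside $A^p$, put
\begin{equation}\label{eq:model}
X_k=\int_{E^p}' f(T^kx_1,\ldots,T^kx_p)\,M(dx_1)\cdots M(dx_p),\qquad k\ge0 .
\end{equation}
For $M$ of infinite variance, sums of such sequences were studied by Owada and Samorodnitsky \cite{OS} when $p=1$ and by Bai, Owada and Wang \cite{BOW} for higher orders. Gaussian $M$ is the subject of \cite{BaiG}, and a finite-variance result for $p=1$ appears in \cite[Section 9.4]{Sam}.

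The work closest to ours is that of Bai \cite{Bai}, where $M$ is symmetric, has finite variance and has no Gaussian part. Bai proved a central limit theorem for $p(1-\beta)>1$. For $p(1-\beta)<1$ he showed, after a truncation of $M$, that the moments converge to those of a Hermite process. This gives convergence in law only for $p\le2$, where the limit is known to be determined by its moments, and the case $p\ge3$ was stated as \cite[Conjecture 3.4]{Bai}. Three further matters were left open there: relaxing the fourth moment used for tightness, the boundary $p(1-\beta)=1$, and random measures having both a Gaussian and a jump part.

In this paper we prove the conjecture and settle these three matters; see Table \ref{tab}. We also remove the boundedness and continuity of $f$. What remains is $f\in L^2(A^p)$, which is needed for $X_k$ to have a finite variance. Our variance estimates are uniform in the order of the integral, so we can go on to treat an arbitrary square-integrable functional of the random measure on $A$.

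\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Bai \cite{Bai} & Corollary \ref{Cor:main}\\ \hline
random measure $M$ & symmetric, no Gaussian part & centered\\ \hline
kernel $f$ on $A^p$ & bounded, a.e.\ continuous & square integrable\\ \hline
$p(1-\beta)<1$ & $D[0,1]$, for $p=1,2$ & $D[0,1]$, for all $p$\\ \hline
$p(1-\beta)=1$ & not treated & $D[0,1]$\\ \hline
$p(1-\beta)>1$ & f.d.d.; $D[0,1]$ given a fourth moment & $D[0,1]$\\ \hline
\end{tabular}
\caption{Hypotheses and modes of convergence for the model \eqref{eq:model} when $M$ has finite variance.}\label{tab}
\end{table}

Related results are known for other models. Treszczotko \cite{Tre} obtained Hermite processes of all orders from a Poisson system of charged stable particles, and Surgailis \cite{Sur} studied nonlinear functions of a long-memory random grain model through Charlier expansions. For functions of a Gaussian sequence, the functional Breuer--Major theorem was proved under a moment of order greater than two in \cite{NN}, and recently under finite variance in \cite{MPZ,MZ,BH} (in \cite{MPZ} with a prediction-theoretic hypothesis). With Poisson noise, integrability is not enough in general. Kong and Wang \cite{KW} give a bounded function of a Poisson moving average whose normalized sums are not tight, even after the low-order chaoses are removed. Theorem \ref{Thm:CLT} shows that this cannot happen for the flows considered here.

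Section \ref{Sec:prelim} sets up the dynamical system and the random measure. The theorems are stated in Section \ref{Sec:main} and proved in Section \ref{Sec:proofs}.

\section{Preliminaries}\label{Sec:prelim}

We write $\mu(g)=\int g\,d\mu$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the $L^2$ space given by the context, and $\|\cdot\|_r$ is the $L^r$ norm. A function defined on a subset is set to zero elsewhere. The relation $x_n\asymp y_n$ means that $x_n/y_n$ is bounded away from $0$ and $\infty$. The letter $c$ stands for positive constants that do not depend on $n$ and may vary between occurrences. The theorems of Karamata and Potter on regular variation are found in \cite[Section 1.5]{BGT}. Throughout,
\[
\alpha=1-\beta .
\]

\subsection{The dynamical system}

Let $(E,\cl E,\mu)$ be an atomless $\sigma$-finite measure space and let $T:E\to E$ preserve $\mu$. The dual operator $\wh T$ is determined by $\mu(\wh Tg\cdot h)=\mu(g\cdot h\circ T)$ for measurable $g,h\ge0$; see \cite{Aar}. It is positive, preserves integrals and satisfies $\wh T1=1$. The map $T_q=T\times\cdots\times T$ preserves $\mu^q$, and its dual operator satisfies $\wh T_q(g^{\otimes q})=(\wh Tg)^{\otimes q}$.

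\begin{Ass}\label{ass:dyn}
There are a set $A$ with $0<\mu(A)<\infty$ and a positive sequence $(b_n)$, regularly varying with index $\alpha=1-\beta\in(0,1)$, with the following properties.
\begin{itemize}
\item[(i)] For some $c_0\ge1$ and all large $n$, we have $c_0^{-1}\le b_n\wh T^n1_A\le c_0$ a.e.\ on $A$.
\item[(ii)] There is a dense subspace $\cl D$ of $L^2(A,\mu)$, consisting of bounded functions, such that
\[
b_n\,\mu(g\cdot h\circ T^n)\to\mu(g)\mu(h),\qquad g,h\in\cl D .
\]
\end{itemize}
\end{Ass}

\begin{Rem}
In \cite{Bai,BOW}, $T$ is conservative and ergodic, $A$ is Polish, and $b_n\wh T^ng\to\mu(g)$ uniformly a.e.\ on $A$ for every bounded a.e.\ continuous $g$ on $A$. This implies Assumption \ref{ass:dyn}, with $\cl D$ the bounded continuous functions. In particular the interval maps and Markov chains of \cite[Section 4.3]{BOW} are covered. For Gaussian $M$ and regular kernels, \cite{BaiG} needs only a mixing condition of type (ii).
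\end{Rem}

For $k\in\mathbb Z$, $n\ge1$ and $q\ge0$ set
\[
u_k=\sup_{j\ge|k|}\|1_A\wh T^j1_A\|_\infty,\qquad \lambda_{n,q}=\sum_{k=0}^{n-1}u_k^q .
\]
Then $1=u_0\ge u_1\ge\cdots$ and $u_n\asymp1/b_n$. Thus $\lambda_{n,q}$ is non-increasing in $q$, and $\lambda_{n,0}=n$. Karamata's theorem gives
\begin{equation}\label{eq:kar}
\lambda_{n,q}=n^{(1-q\alpha)_++o(1)},\qquad
\lambda_{n,q}\asymp nb_n^{-q}\ \text{ if }q\alpha<1,\qquad
nb_n^{-q}=o(\lambda_{n,q})\ \text{ if }q\alpha=1 .
\end{equation}
Let $0\le k_1\le\cdots\le k_r$. By invariance and duality, $\mu(\bigcap_{j\ge1}T^{-k_j}A)\le u_{k_2-k_1}\mu(\bigcap_{j\ge2}T^{-k_j}A)$. Iterating, as in \cite[Lemma 4.4]{Bai}, we get
\begin{equation}\label{eq:multi}
\mu\Big(\bigcap_{j=1}^rT^{-k_j}A\Big)\le\mu(A)\prod_{j=2}^ru_{k_j-k_{j-1}} .
\end{equation}

The next two lemmas use the decomposition of an orbit at its last visit to $A^q$. Fix $q\ge1$ and put
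\[
Qg=1_{(A^q)^c}\wh T_qg,\qquad K_kg=1_{A^q}\wh T_q^kg .
\]
For $g\ge0$ supported in $A^q$ and $k\ge 0$,
\begin{equation}\label{eq:last}
\wh T_q^kg=\sum_{j=0}^kQ^jK_{k-j}g,\qquad\qquad \sum_{j=0}^kQ^j1_{A^q}\le1 .
\end{equation}
Both follow by induction on $k$: the first from $\wh T_q^k=K_k+Q\wh T_q^{k-1}$, and the second from $1_{A^q}+Q1=1$.

Assumption \ref{ass:dyn} concerns only bounded functions. Nevertheless it controls the summed correlations of every square-integrable function, with a constant that is free of $q$. The proof starts from the operator renewal equation, familiar from \cite{Sar,MT}.

\begin{Lem}\label{Lem:renewal}
For all $n,q\ge1$ and all non-negative $g\in L^2(A^q,\mu^q)$,
\[
\sum_{k=0}^{n-1}\mu^q(g\cdot g\circ T_q^k)\le50\,\lambda_{n,q}\|g\|^2 .
\]
\end{Lem}

\begin{proof}
We let the operators act on non-negative functions supported in $A^q$. Put $R_j=1_{A^q}\wh T_qQ^{j-1}$ for $j\ge1$. Applying $1_{A^q}\wh T_q$ to the identity in \eqref{eq:last}, with $k-1$ in place of $k$, gives $K_k=\sum_{j=1}^kR_jK_{k-j}$ for $k\ge1$. Also $K_0$ is the identity. Hence, with $z=e^{-1/n}$ and $R=\sum_{j\ge1}z^jR_j$,
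\begin{equation}\label{eq:ren}
\sum_{k\ge0}z^kK_k=\sum_{i\ge0}R^i .
\end{equation}
For integrable $h\ge0$ we have $\mu^q(R_jh)=\mu^q(Q^{j-1}h)-\mu^q(Q^jh)$, and so $\mu^q(Rh)\le\mu^q(h)$. The inequality in \eqref{eq:last} gives $R1_{A^q}\le1_{A^q}$. Since $R^i$ is positive, $(R^ih)^2\le R^i(h^2)\,R^i1_{A^q}$. Integrating, we find that the norm of $R^i$ on $L^2(A^q)$ satisfies
\begin{equation}\label{eq:Rnorm}
\|R^i\|^2\le\|R^i1_{A^q}\|_\infty\le1 .
\end{equation}

Let $\Lambda=\sum_{k\ge0}z^ku_k^q\ge1$ and $J=\floor{4\Lambda}$. The functions $R^i1_{A^q}$ decrease in $i$, and by \eqref{eq:ren} their sum is at most $\Lambda$. Therefore $R^J1_{A^q}\le\Lambda/(J+1)\le1/4$. By \eqref{eq:Rnorm}, $\|R^J\|\le1/2$ and $\sum_{i\ge0}\|R^i\|\le2J\le8\Lambda$. Since $(u_k)_{k\geq0}$ is non-increasing, $\Lambda\le\lambda_{n,q}\sum_{l\ge0}e^{-l}\le2\lambda_{n,q}$. Finally $z^k\ge e^{-1}$ for $k<n$, so the sum in the lemma is at most
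\[
e\sum_{k\ge0}z^k\langle K_kg,g\rangle\le16e\,\lambda_{n,q}\|g\|^2 .\qedhere
\]
\end{proof}

\begin{Lem}\label{Lem:spread}
As $k\to\infty$, we have $\gamma_k:=\|\wh T^k1_A\|^2\le k^{-\min(\alpha,\beta)+o(1)}$.
\end{Lem}

\begin{proof}
Take $q=1$ in \eqref{eq:last}. The numbers $m_j=\mu(Q^j1_A)$ are non-increasing. For large $k$ and $0\le j\le k$, Assumption \ref{ass:dyn}(i) gives $K_{2k-j}1_A\ge cb_k^{-1}1_A$. Hence $\mu(A)=\mu(\wh T^{2k}1_A)\ge cb_k^{-1}\sum_{j\le k}m_j$. It follows that $\sum_{j\le k}m_j\le cb_k$ and $m_k\le cb_k/k$. By \eqref{eq:last} and the Cauchy--Schwarz inequality,
\[
(\wh T^k1_A)^2\le\Big(\sum_{j=0}^ku_{k-j}Q^j1_A\Big)^2\le\sum_{j=0}^ku_{k-j}^2Q^j1_A .
\]
Integrate, split the sum at $j=k/2$ and use \eqref{eq:kar}:
\[
\gamma_k\le cb_ku_{\floor{k/2}}^2+m_{\floor{k/2}}\lambda_{k,2}\le k^{-\alpha+o(1)}+k^{-\beta+(1-2\alpha)_++o(1)} .
\]
Since $-\beta+1-2\alpha=-\alpha$, this is the claim.
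\end{proof}

\subsection{The random measure and its chaos expansion}\label{sec:chaos}

\begin{Ass}\label{ass:levy}
$M$ is an independently scattered random measure on $E$ such that, when $\mu(B)<\infty$,
\[
\log\E e^{i\theta M(B)}=\mu(B)\Big(-\frac{\tau^2\theta^2}2+\int(e^{i\theta y}-1-i\theta y)\rho(dy)\Big),\qquad\theta\in\R .
\]
Here $\tau\ge0$, $\rho$ is a measure on $\R\setminus\{0\}$, and $\tau^2+\int y^2\rho(dy)=1$.
\end{Ass}

The setting of \cite{Bai} is $\tau=0$ with $\rho$ symmetric. To expand general functionals one must keep track of the jump sizes, which we do following It\^o \cite{Ito}. Let $G$ be a Gaussian random measure with control measure $\mu$. Let $N$ be an independent Poisson random measure with intensity $\mu\times\rho$, and $\widetilde N$ its compensated version. Define the probability measure $\nu(dy)=\tau^2\delta_0(dy)+y^2\rho(dy)$ and put $\sm=\mu\times\nu$. For $C\subset E\times\R$ with $\sm(C)<\infty$, let
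\[
\sM(C)=\tau G(\{x:(x,0)\in C\})+\int_Cy\,\widetilde N(dx,dy).
\]
Then $\sM$ is centered and independently scattered, $\E\sM(C)^2=\sm(C)$, and we may take $M(B)=\sM(B\times\R)$.

Let $I_q$ be the $q$-tuple integral with respect to $\sM$. It is defined by $I_q(1_{C_1\times\cdots\times C_q})=\sM(C_1)\cdots\sM(C_q)$ for disjoint $C_j$, together with linearity and continuity. Linear combinations of such indicators are called \emph{elementary}; they are dense in $L^2(\sm^q)$ because $\mu$ is atomless. Integrals of different orders are orthogonal, and $\E I_q(h)^2=q!\|h\|^2$ for symmetric $h$. Every centered $F\in L^2(\sigma(\sM))$ is uniquely a sum $\sum_{q\ge1}I_q(f_q)$ with symmetric kernels. We write the argument of a kernel as $(x,y)\in E^q\times\R^q$. If a kernel does not depend on $y$, its integral is the multiple integral with respect to $M$ used in \eqref{eq:model}.

Let $T$ act on $E\times\R$ through the first coordinate. Since $\sM\circ T^{-1}$ has the law of $\sM$, substituting it for $\sM$ defines an isometry $U$ of $L^2(\sigma(\sM))$, and $UI_q(h)=I_q(h\circ T_q)$. The range of $U^k$ is $L^2(\cl F_k)$, where the $\sigma$-fields $\cl F_k=\sigma(\sM\circ T^{-k})$ decrease in $k$.

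We shall compare $I_q$ with the multiple Wiener--It\^o integral $I_q^\circ$ of a Gaussian random measure with the same control measure $\sm$. Call a function on $E\times\R$ \emph{regular} if it is bounded and vanishes outside $B\times(\{0\}\cup\{y:1/L\le|y|\le L\})$, for some $L<\infty$ and some $B$ with $\mu(B)<\infty$. Consider a table with $r$ rows, the $i$-th of which has $q_i$ cells. A \emph{diagram} is a partition of the cells into blocks, each having at least two cells and meeting each row at most once. We write $i\in b$ if the block $b$ meets row $i$.

\begin{Lem}[Diagram formula]\label{Lem:diagram}
For regular $\phi_1,\ldots,\phi_r$,
\begin{equation}\label{eq:diagram}
\E\prod_{i=1}^rI_{q_i}(\phi_i^{\otimes q_i})-\E\prod_{i=1}^rI^\circ_{q_i}(\phi_i^{\otimes q_i})
=\sum_\pi\prod_{b\in\pi}\int y^{|b|-2}\prod_{i\in b}\phi_i\,d\sm ,
\end{equation}
where $y^0=1$ and $\pi$ runs over the diagrams having a block with at least three cells.
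\end{Lem}

\begin{proof}
Splitting $\phi$ according to $y=0$ or $y\ne0$ gives
\[
I_q(\phi^{\otimes q})=\sum_{j=0}^q\binom qj I^G_j\big((\tau\phi(\cdot,0))^{\otimes j}\big)\,I^{\widetilde N}_{q-j}\big((y\phi)^{\otimes(q-j)}\big),
\]
where the superscript names the integrator. Joint moments of the Gaussian factors are sums over diagrams made of pairs, a pair having weight $\tau^2\mu(\phi_i(\cdot,0)\phi_{i'}(\cdot,0))$ \cite[Theorem 3.12]{Jan}. Joint moments of the Poisson factors are sums over all diagrams, a block having weight $\int y^{|b|}\prod_{i\in b}\phi_i\,d(\mu\times\rho)$ \cite[Theorem 12.7]{LP}. The binomial coefficients count the choices of Gaussian cells. By independence, the first expectation in \eqref{eq:diagram} therefore equals the sum on the right extended over all diagrams. The second equals the part of that sum coming from diagrams made of pairs.
\end{proof}

\section{Main results}\label{Sec:main}

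Assumptions \ref{ass:dyn} and \ref{ass:levy} are in force from now on. For $p\ge1$, let $\cl H_p$ be the closed subspace of $L^2(\sigma(\sM))$ formed by the variables
\[
F=\sum_{q\ge p}I_q(f_q),\qquad f_q\text{ symmetric and supported in }A^q\times\R^q .
\]
Thus $\cl H_1$ consists of all centered square-integrable functionals of the random measure over $A$. For $F\in\cl H_p$ we consider the stationary sequence and the partial sums
\[
X_k=U^kF=\sum_{q\ge p}I_q(f_q\circ T_q^k),\qquad S_n=S_n(F)=\sum_{k=1}^nX_k .
\]
We also put
\[
\bar f_p(y)=\int_{A^p}f_p(x,y)\,\mu^p(dx),\qquad g_q(x)=\|f_q(x,\cdot)\|_{L^2(\nu^q)},\qquad \ell_n=\sum_{k=1}^nb_k^{-p}.
\]
Note that $\bar f_p\in L^2(\nu^p)$, with $\|\bar f_p\|\le\mu(A)^{p/2}\|f_p\|$. Below, $\ConvFDD$ is convergence of finite-dimensional distributions, $\Rightarrow$ is weak convergence in $D[0,1]$ under the uniform metric, and $\BM$ is a standard Brownian motion.

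\begin{Thm}\label{Thm:CLT}
Let $p(1-\beta)\ge1$ and $F\in\cl H_p$.
\begin{itemize}
\item[(a)] If $(\ell_n)$ is bounded, as is always the case when $p(1-\beta)>1$, then $\sum_k|\E X_0X_k|<\infty$. In this case put
\[
a_n=n^{1/2},\qquad\sigma^2=\E X_0^2+2\sum_{k\ge1}\E X_0X_k .
\]
\item[(b)] If $(\ell_n)$ is unbounded, put $a_n=(n\ell_n)^{1/2}$ and $\sigma^2=2\,p!\,\|\bar f_p\|^2$.
\end{itemize}
In both cases
\[
\big(a_n^{-1}S_{\floor{nt}}\big)_{t\in[0,1]}\ConvFDD\big(\sigma\BM(t)\big)_{t\in[0,1]} .
\]
The convergence holds in the sense of $\Rightarrow$ if the expansion of $F$ is finite, and more generally if there are $\kappa\in(2,\infty)$ and $c_1<\infty$ such that
\begin{equation}\label{eq:tail}
q!\,\|g_q\|_\kappa^2\le c_1^q\quad\text{for all sufficiently large }q .
\end{equation}
\end{Thm}

To describe the long-memory limit, let $\mathsf W$ be a Gaussian random measure on $\R\times\R$ with control measure $dv\,\nu(dy)$. For symmetric $\psi\in L^2(\nu^p)$ define
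\begin{equation}\label{eq:Zpsi}
Z^\psi_{p,\beta}(t)=a_{p,\beta}\int'\psi(y)\Big(\int_0^t\prod_{j=1}^p(s-v_j)_+^{\beta/2-1}ds\Big)\mathsf W(dv_1,dy_1)\cdots\mathsf W(dv_p,dy_p).
\end{equation}
If $\psi$ is constant, this is $\psi$ times the Hermite process \eqref{eq:Herm}. If $p=2$, diagonalizing $\psi$ shows that it is a weighted sum of independent Rosenblatt processes. Limits of this kind also arise from Hilbert space-valued Gaussian sequences \cite{DRZ}.

\begin{Thm}\label{Thm:nCLT}
Let $p\ge1$ satisfy $p(1-\beta)<1$, and let $H$ be as in \eqref{eq:H}. For every $F\in\cl H_p$,
\begin{equation}\label{eq:an}
\big(a_n^{-1}S_{\floor{nt}}\big)_{t\in[0,1]}\Rightarrow\big(Z^{\bar f_p}_{p,\beta}(t)\big)_{t\in[0,1]},\qquad\text{where }\ a_n=\Big(\frac{p!}{H(2H-1)}\Big)^{1/2}\frac n{b_n^{p/2}} .
\end{equation}
\end{Thm}

Taking $F=I_p(f)$ with $f$ independent of $y$, we obtain the result announced in Table \ref{tab}.

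\begin{Cor}\label{Cor:main}
Let $p\ge1$, let $f\in L^2(A^p,\mu^p)$ be symmetric, and let $(X_k)$ be given by \eqref{eq:model}. With $a_n$ and $\sigma$ as in the relevant theorem,
\[
\frac1{a_n}\sum_{k=1}^{\floor{nt}}X_k\Rightarrow
\begin{cases}
\mu^p(f)\,Z_{p,\beta}(t)&\text{if }p(1-\beta)<1,\\
(2\,p!)^{1/2}\mu^p(f)\,\BM(t)&\text{if }p(1-\beta)=1\text{ and }\sum_kb_k^{-p}=\infty,\\
\sigma\BM(t)&\text{if }\sum_kb_k^{-p}<\infty .
\end{cases}
\]
\end{Cor}

The first line contains Conjecture 3.4 of \cite{Bai}. In the normalization displayed in the arXiv version of that paper, $p!$ stands in the denominator; a variance computation shows that it belongs in the numerator, as in \eqref{eq:an}.

We do not know whether $\Rightarrow$ holds in Theorem \ref{Thm:CLT} for every infinite expansion. Condition \eqref{eq:tail} does cover two natural classes. The first corresponds to $X_k=\varphi(M(T^{-k}B_1),\ldots,M(T^{-k}B_d))$, with no smoothness of $\varphi$ and no moment beyond the second. The second includes observables of the Poisson suspension of $T$.

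\begin{Pro}\label{Pro:ex}
Condition \eqref{eq:tail} holds for $F\in\cl H_p$ in each of the following cases:
\begin{itemize}
\item[(a)] $F=\varphi(M(B_1),\ldots,M(B_d))$, with $\varphi$ measurable and $B_1,\ldots,B_d\subset A$;
\item[(b)] $\tau=0$, $\rho$ is finite, and $\E|F|^{2+\epsilon}<\infty$ for some $\epsilon>0$.
\end{itemize}
\end{Pro}

\section{Proofs of the main results}\label{Sec:proofs}

The argument has three parts. In Section \ref{sec:red}, Lemma \ref{Lem:renewal} and two maximal inequalities reduce the theorems to a dense class of functionals. In Section \ref{sec:CLT} we show that, for this class and $p\alpha\ge1$, the moments of the sums are asymptotically those of a Gaussian model. In Section \ref{sec:nCLT} we approximate the long-memory sums in $L^2$ by polynomials in finitely many single integrals. These single integrals have a Gaussian limit, so the moment problem for Hermite processes never arises.

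We use the following inequality of M\'oricz \cite[Theorem 1]{Mor}. Let $r\ge1$, $\theta>1$ and $w_1,\ldots,w_n\ge0$. If $\E|\sum_{k=i}^j\xi_k|^r\le(\sum_{k=i}^jw_k)^\theta$ for all $1\le i\le j\le n$, then
\begin{equation}\label{eq:moricz}
\E\max_{j\le n}\Big|\sum_{k=1}^j\xi_k\Big|^r\le c_{r,\theta}\Big(\sum_{k=1}^nw_k\Big)^\theta .
\end{equation}
In particular, suppose that for some $r\ge1$ and $\theta>1$,
\begin{equation}\label{eq:tight}
\E|S_j|^r\le c\,(j/n)^\theta a_n^r,\qquad1\le j\le n .
\end{equation}
By stationarity and \eqref{eq:moricz}, $\E\max_{j\le\delta n}|S_j|^r\le c\delta^\theta a_n^r$ for $\delta\in(0,1)$. This yields the modulus of continuity criterion of \cite[Sections 7 and 13]{Bil}. Thus, under \eqref{eq:tight}, convergence of finite-dimensional distributions implies $\Rightarrow$.

\subsection{Reduction}\label{sec:red}

In all three regimes,
\begin{equation}\label{eq:order}
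a_n^2\asymp n\lambda_{n,p}\ge n .
\end{equation}

\begin{Lem}\label{Lem:var}
For $F\in\cl H_p$, $q\ge p$ and $n\ge1$,
\begin{equation}\label{eq:abs}
\Big\|\sum_{k=1}^n|f_q|\circ T_q^k\Big\|^2\le100\,n\lambda_{n,p}\|f_q\|^2,
\end{equation}
and
\begin{equation}\label{eq:var}
\sum_{k=0}^{n-1}|\E X_0X_k|\le50\,\lambda_{n,p}\|F\|^2,\qquad\E S_n^2\le100\,n\lambda_{n,p}\|F\|^2 .
\end{equation}
\end{Lem}

\begin{proof}
By the Cauchy--Schwarz inequality in $y$, $\langle|f_q|,|f_q|\circ T_q^k\rangle\le\mu^q(g_q\cdot g_q\circ T_q^k)$. Moreover $\|g_q\|=\|f_q\|$ and $\lambda_{n,q}\le\lambda_{n,p}$. Lemma \ref{Lem:renewal} therefore gives
\[
\sum_{k=0}^{n-1}\langle|f_q|,|f_q|\circ T_q^k\rangle\le50\,\lambda_{n,p}\|f_q\|^2 .
\]
Expanding the square and using invariance proves \eqref{eq:abs}. Multiplying by $q!$ and summing over $q$ proves the first bound in \eqref{eq:var}, and the second follows by stationarity.
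\end{proof}

This already proves the summability claimed in Theorem \ref{Thm:CLT}(a). The next inequality is what removes the fourth moment condition of \cite{Bai}. We take fourth moments only over auxiliary random signs, and return to second moments before averaging over the rest of the randomness.

\begin{Lem}\label{Lem:max}
There is an absolute constant $c$ such that, for symmetric $h_1,\ldots,h_n\in L^2(\sm^q)$,
\[
\E\max_{j\le n}\Big|\sum_{k=1}^jI_q(h_k)\Big|^2\le c\,6^q\,q!\,\Big\|\sum_{k=1}^n|h_k|\Big\|^2 .
\]
\end{Lem}

\begin{proof}
Both sides are continuous in $(h_1,\ldots,h_n)$. So we may assume that the $h_k$ are elementary and built on the same disjoint sets $C_1,\ldots,C_d$. Put $\xi_l=\sM(C_l)$, and $\xi_V=\prod_{l\in V}\xi_l$ for each $q$-element set $V\subset\{1,\ldots,d\}$. For suitable real coefficients,
\[
I_q(h_k)=\sum_V\theta_{k,V}\xi_V,\qquad I_q\Big(\sum_k|h_k|\Big)=\sum_V\theta_V\xi_V,\qquad\theta_V=\sum_k|\theta_{k,V}| .
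\]
Let $\xi'$ be an independent copy of $\xi=(\xi_l)$, and let $\eta=\xi-\xi'$. The coordinates are independent and centered, so $\E[\eta_V\mid\xi]=\xi_V$. By Jensen's inequality, replacing $\xi$ by $\eta$ does not decrease the left side of the claim. By symmetry we may then replace $\eta_l$ by $\varepsilon_l\eta_l$, where the $\varepsilon_l$ are independent random signs, independent of $\eta$.

Put $Y_k=\sum_V\theta_{k,V}\eta_V\varepsilon_V$, and let $\E_\varepsilon$ be expectation given $\eta$. Bonami's inequality \cite{Bon} states that $\E_\varepsilon Y^4\le9^q(\E_\varepsilon Y^2)^2$ for a polynomial $Y$ of degree at most $q$ in the signs. Hence
\[
\E_\varepsilon\Big(\sum_{k=i}^jY_k\Big)^4\le9^q\Big(\sum_V\Big(\sum_{k=i}^j\theta_{k,V}\Big)^2\eta_V^2\Big)^2\le\Big(\sum_{k=i}^jw_k\Big)^2,\qquad w_k=3^q\sum_V|\theta_{k,V}|\,\theta_V\,\eta_V^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:moricz},
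\[
\E_\varepsilon\max_{j\le n}\Big|\sum_{k=1}^jY_k\Big|^2\le c\sum_{k=1}^nw_k=c\,3^q\sum_V\theta_V^2\eta_V^2 .
\]
Now take expectations, using $\E\eta_V^2=2^q\E\xi_V^2$ and $\sum_V\theta_V^2\E\xi_V^2=q!\|\sum_k|h_k|\|^2$.
\end{proof}

The constant above grows with $q$. For high orders we use instead the martingale decomposition of Gordin \cite{Gor}. Martingales serve a similar purpose in the Gaussian setting of \cite{MPZ}.

\begin{Lem}\label{Lem:tail}
Let $F\in\cl H_p$ satisfy \eqref{eq:tail}, and put $F_{>m}=\sum_{q>m}I_q(f_q)$. Then
\[
\lim_{m\to\infty}\ \sup_n\ \frac1n\,\E\max_{j\le n}S_j(F_{>m})^2=0 .
\]
\end{Lem}

\begin{proof}
Let $P$ be the adjoint of $U$. Like $U$, it maps each chaos into itself. For $h\in L^2(\sm^q)$, the Cauchy--Schwarz inequality in $y$ and duality give $|\langle f_q,h\circ T_q^k\rangle|\le\|\wh T_q^kg_q\|\,\|h\|$. Hence $\|P^kI_q(f_q)\|^2\le q!\|\wh T_q^kg_q\|^2$. H\"older's inequality for the positive operator $\wh T_q^k$ gives
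\[
\wh T_q^kg_q\le\big(\wh T_q^k(g_q^\kappa)\big)^{1/\kappa}\big(\wh T_q^k1_{A^q}\big)^{1-1/\kappa}.
\]
We apply H\"older's inequality again and use $\wh T_q^k1_{A^q}=(\wh T^k1_A)^{\otimes q}\le1$:
\[
\|\wh T_q^kg_q\|^2\le\|g_q\|_\kappa^2\Big(\int\big(\wh T_q^k1_{A^q}\big)^{2(\kappa-1)/(\kappa-2)}d\mu^q\Big)^{1-2/\kappa}\le\|g_q\|_\kappa^2\,\gamma_k^{q(1-2/\kappa)} .
\]
By Lemma \ref{Lem:spread} there are $\epsilon>0$ and $k_0$ such that $c_1\gamma_k^{1-2/\kappa}\le k^{-\epsilon}\le1/2$ for $k\ge k_0$. For such $k$ and large $m$, \eqref{eq:tail} gives $\|P^kF_{>m}\|^2\le\sum_{q>m}k^{-\epsilon q}\le k^{-\epsilon m}$. For each fixed $k$, the norm $\|P^kF_{>m}\|$ decreases to zero as $m\to\infty$. By dominated convergence,
\[
\Delta_m:=\sum_{k\ge0}\|P^kF_{>m}\|\to0 .
\]

Fix a large $m$, and put $V=\sum_{k\ge1}P^kF_{>m}$ and $D=F_{>m}+V-UV$. Then $\|V\|\le\Delta_m$ and $\|D\|\le2\Delta_m$. Since $PU$ is the identity, $PD=0$. Thus $U^kD$ is $\cl F_k$-measurable and orthogonal to $L^2(\cl F_{k+1})$, so these variables are reversed martingale differences. Moreover
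\[
S_j(F_{>m})=\sum_{k=1}^jU^kD+U^{j+1}V-UV .
\]
Doob's inequality for $\sum_{k=j}^nU^kD$, $j=n,\ldots,1$, gives $\|\max_{j\le n}|\sum_{k\le j}U^kD|\|\le4\sqrt n\|D\|$. Also $\E\max_{j\le n}(U^{j+1}V)^2\le n\|V\|^2$. Altogether $\|\max_{j\le n}|S_j(F_{>m})|\|\le10\sqrt n\,\Delta_m$.
\end{proof}

Let $\cl T$ be the linear span of the functions $g(x)\psi(y)$, where $g\in\cl D$ and $\psi$ is bounded and supported in $\{0\}\cup\{1/L\le|y|\le L\}$ for some $L$. The elements of $\cl T$ are regular, and they are dense in $L^2(A\times\R,\sm)$. Write $\bar\phi(y)=\int\phi(x,y)\mu(dx)$. For $\phi,\phi'\in\cl T$, \eqref{eq:multi} and Assumption \ref{ass:dyn}(ii) give
\begin{equation}\label{eq:mix}
|\langle\phi\circ T^k,\phi'\circ T^{k'}\rangle|\le c\,u_{k-k'},\qquad\qquad\lim_{k\to\infty}b_k\langle\phi,\phi'\circ T^k\rangle=\langle\bar\phi,\bar\phi'\rangle .
\end{equation}
Call $F\in\cl H_p$ \emph{simple} if it is a finite linear combination of variables $I_q(\phi^{\otimes q})$ with $q\ge p$ and $\phi\in\cl T$. By polarization, simple functionals are dense in $\cl H_p$, and in each of its chaoses.

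\begin{Lem}\label{Lem:red}
If the convergence of finite-dimensional distributions in Theorem \ref{Thm:CLT} or \ref{Thm:nCLT} holds for simple $F$, then it holds for all $F\in\cl H_p$. If $\Rightarrow$ holds in Theorem \ref{Thm:CLT} for simple $F$, then it holds for all $F\in\cl H_p$ satisfying \eqref{eq:tail}.
\end{Lem}

\begin{proof}
By \eqref{eq:order} and \eqref{eq:var}, for $F,F'\in\cl H_p$,
\[
\sup_n\max_{j\le n}a_n^{-1}\|S_j(F)-S_j(F')\|\le c\|F-F'\| .
\]
The limits also depend continuously on $F$. In Theorem \ref{Thm:CLT}(a), $\sigma=\lim_nn^{-1/2}\|S_n(F)\|$ is a bounded seminorm of $F$. In the other two cases, $F\mapsto\bar f_p$ is bounded and linear, and $\|Z^\psi_{p,\beta}(t)\|=t^H\|\psi\|$. The first claim now follows from the approximation theorem \cite[Theorem 3.2]{Bil}.

For the second claim, let $\epsilon>0$. By Lemma \ref{Lem:tail}, choose $m$ such that $\|F_{>m}\|<\epsilon$ and $\|\max_{j\le n}|S_j(F_{>m})|\|\le\epsilon a_n$ for all $n$. If $F'$ is simple with orders between $p$ and $m$, then Lemma \ref{Lem:max} and \eqref{eq:abs} give
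\[
\Big\|\max_{j\le n}|S_j(F-F_{>m}-F')|\Big\|\le c(m)\,a_n\|F-F_{>m}-F'\| .
\]
We can therefore choose $F'$ with $\|F-F'\|\le2\epsilon$ and $\|\max_{j\le n}|S_j(F)-S_j(F')|\|\le2\epsilon a_n$ for all $n$. The same approximation theorem now applies in $D[0,1]$.
\end{proof}

\subsection{Proof of the central limit theorem}\label{sec:CLT}

In this subsection $p\alpha\ge1$, and so $p\ge2$. Let $S_n^\circ$ be obtained from $S_n$ by replacing each $I_q$ with $I_q^\circ$. The proof of the next estimate orders the times as in \cite[Proposition 4.5]{Bai}. Counting in both directions of time lets us include the boundary case and integrals of different orders.

\begin{Pro}\label{Pro:compare}
For simple $F\in\cl H_p$ and fixed $r\ge1$,
\[
\max_{n_1,\ldots,n_r\le n}\Big|\E\prod_{i=1}^rS_{n_i}-\E\prod_{i=1}^rS^\circ_{n_i}\Big|\le n^{(r-\alpha)/2+o(1)} .
\]
\end{Pro}

\begin{proof}
Expand the products and apply Lemma \ref{Lem:diagram}. Each $\phi\in\cl T$ is bounded by a multiple of $1_A$, and $y$ is bounded on its support. So the difference is at most a constant times a finite sum of terms
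\[
\Sigma=\sum_{1\le k_1\le\cdots\le k_r\le n}\ \prod_{b\in\pi}\mu\Big(\bigcap_{i\in b}T^{-k_i}A\Big).
\]
Here the rows have been relabelled in the order of their times, row $i$ has $q_i\ge p$ cells, and $\pi$ is a diagram with a block of at least three cells.

Let $d_i$ be the number of blocks meeting row $i$ and an earlier row. Let $d_i'$ be the number meeting row $i$ and a later row. Thus $d_1=d_r'=0$. By \eqref{eq:multi}, a block contributes a factor $u_{k_j-k_i}$ for each two rows $i<j$ that are consecutive among the rows it meets. This factor is at most $u_{k_j-k_{j-1}}$, and also at most $u_{k_{i+1}-k_i}$. The summand of $\Sigma$ is therefore bounded both by $c\prod_{i=2}^ru_{k_i-k_{i-1}}^{d_i}$ and by $c\prod_{i=1}^{r-1}u_{k_{i+1}-k_i}^{d_i'}$. Summing over $k_1$ and the gaps, and recalling that $\lambda_{n,0}=n$, we get
\[
\Sigma\le c\prod_{i=1}^r\lambda_{n,d_i}\qquad\text{and}\qquad\Sigma\le c\prod_{i=1}^r\lambda_{n,d_i'} .
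\]
Multiply these bounds. By \eqref{eq:kar}, $\Sigma^2\le n^{\theta_1+\cdots+\theta_r+o(1)}$, where
\[
\theta_i=(1-d_i\alpha)_++(1-d_i'\alpha)_+=\max\{0,\ 1-d_i\alpha,\ 1-d_i'\alpha,\ 2-(d_i+d_i')\alpha\}.
\]
No block is a singleton, so $d_i+d_i'\ge q_i\ge1/\alpha$, and $\theta_i\le1$ for every $i$. Now take a block with at least three cells, and a row $i$ that it meets which is neither its first nor its last. For this row $d_i,d_i'\ge1$ and $d_i+d_i'\ge q_i+1$, so $\theta_i\le1-\alpha$. Hence $\theta_1+\cdots+\theta_r\le r-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CLT}]
By Lemma \ref{Lem:red} we may take $F$ simple. Write $F_q=I_q(f_q)$. We first prove the convergence of finite-dimensional distributions for $S_n^\circ$, by the usual contraction argument for the Breuer--Major theorem \cite[Chapter 7]{NP}.

The sums $S_n(F_q)$ and $S_n^\circ(F_q)$ have the same covariances. We claim that
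\begin{equation}\label{eq:varlim}
a_n^{-2}\,\E S_n(F_q)^2\to\sigma_q^2,\qquad\text{where }\sum_q\sigma_q^2=\sigma^2 .
\end{equation}
In case (a) this follows from the summability of the covariances. In case (b) we have $p\alpha=1$, and $\ell_n$ is slowly varying and tends to infinity. For $q>p$, \eqref{eq:var} applied in $\cl H_q$ gives $\sigma_q=0$. For $q=p$, \eqref{eq:mix} gives $\E[F_p\,U^kF_p]=(p!\|\bar f_p\|^2+o(1))b_k^{-p}$. Since $\sum_{j<n}\ell_j\sim n\ell_n$, it follows that $\sigma_p^2=2\,p!\|\bar f_p\|^2$. This proves \eqref{eq:varlim}. In both cases $a_n^2$ is regularly varying with index $1$. By stationarity and polarization, the covariance of $a_n^{-1}S^\circ_{\floor{ns}}(F_q)$ and $a_n^{-1}S^\circ_{\floor{nt}}(F_q)$ therefore tends to $\sigma_q^2\min(s,t)$.

We use the theorems of Nualart--Peccati and Peccati--Tudor in the following form \cite[Theorems 5.2.7 and 6.2.3]{NP}. Consider vectors of multiple Wiener--It\^o integrals of fixed orders whose covariance matrices converge. Suppose that for each symmetric kernel $h$, of order $q$ say, the contractions $h\otimes_jh$, $1\le j<q$, tend to zero in $L^2$. Then the vectors converge in law to a centered Gaussian vector with the limiting covariance.

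For $h=\sum_{k=1}^{\floor{nt}}f_q\circ T_q^k$, the bound in \eqref{eq:mix} gives
\[
\|h\otimes_jh\|^2\le c\sum_{k_1,\ldots,k_4=1}^nu_{k_1-k_2}^j\,u_{k_3-k_4}^j\,u_{k_1-k_3}^{q-j}\,u_{k_2-k_4}^{q-j}\le c\,n\lambda_{n,q}\lambda_{n,j}\lambda_{n,q-j}.
\]
For the last step, use $u_{k_1-k_2}^ju_{k_1-k_3}^{q-j}\le u_{k_1-k_2}^q+u_{k_1-k_3}^q$ and sum over $k_1,k_2,k_3,k_4$ in this order. If $q\alpha>1$, then $(1-j\alpha)_++(1-(q-j)\alpha)_+<1$, so $\lambda_{n,j}\lambda_{n,q-j}=o(n)$ by \eqref{eq:kar}. If $q\alpha=1$, then \eqref{eq:kar} gives $\lambda_{n,j}\lambda_{n,q-j}\asymp n^2b_n^{-q}=o(n\lambda_{n,q})$. In either case $\|h\otimes_jh\|^2=o(a_n^4)$. Hence $a_n^{-1}S^\circ_{\floor{nt}}\ConvFDD\sigma\BM(t)$.

All $L^r$ norms with $r<\infty$ are equivalent on a finite sum of Wiener chaoses \cite[Theorem 5.10]{Jan}. So the joint moments of $a_n^{-1}S^\circ_{\floor{nt}}$ converge to those of $\sigma\BM$. By Proposition \ref{Pro:compare} and \eqref{eq:order}, the same is true of $a_n^{-1}S_{\floor{nt}}$. Gaussian laws are determined by their moments, so the finite-dimensional distributions converge.

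Finally, Proposition \ref{Pro:compare} with $r=4$, the equivalence of norms and \eqref{eq:var} give, for $j\le n$,
\[
\E S_j^4\le\E(S_j^\circ)^4+cj^2\le c(j\lambda_{j,p})^2\le c(j/n)^2a_n^4 .
\]
This is \eqref{eq:tight}, so $\Rightarrow$ holds for simple $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:ex}]
(a) Consider the partition of $A$ generated by $B_1,\ldots,B_d$, and let $\delta$ be the least positive measure of one of its cells. Let $g=\sum_j\theta_j1_{B_j}$ with real $\theta_j$. The variable $\exp(i\sum_j\theta_jM(B_j))$ is a constant multiple of the exponential vector $\sum_{q\ge0}I_q(\phi^{\otimes q})/q!$, where $\phi(x,y)=(e^{iyg(x)}-1)/y$ for $y\ne0$ and $\phi(x,0)=ig(x)$. As functions of $x$, its kernels are constant on products of cells. These exponentials span a dense subspace of the complex space $L^2(\sigma(M(B_1),\ldots,M(B_d)))$, so the kernels of $F$ have the same property. Hence $\|g_q\|_\infty^2\le\delta^{-q}\|f_q\|^2$, and $q!\|g_q\|_4^2\le(\mu(A)^{1/2}/\delta)^q\|F\|^2$.

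(b) Write $F=\Psi(N_A)$, where $N_A$ is the restriction of $N$ to $A\times\R$. Its total mass $V$ is a Poisson variable. By \cite[Theorem 18.10]{LP},
\[
q!\,y_1\cdots y_q\,f_q(x,y)=\sum_{J\subset\{1,\ldots,q\}}(-1)^{q-|J|}\,\E\Psi\Big(N_A+\sum_{j\in J}\delta_{(x_j,y_j)}\Big).
\]
Take $\kappa\in(2,2+\epsilon)$, and consider the norm of one summand in $L^\kappa(A^q\times\R^q,\mu^q\times\rho^q)$. By Jensen's inequality and the multivariate Mecke equation \cite[Theorem 4.4]{LP}, its $\kappa$-th power is at most
\[
c^q\,\E\big[|F|^\kappa V(V-1)\cdots(V-|J|+1)\big]\le c^q\,q!\,\E\big[|F|^\kappa2^V\big].
\]
The last expectation is finite by H\"older's inequality. Now $g_q(x)$ is the $L^2(\rho^q)$ norm of $y\mapsto y_1\cdots y_qf_q(x,y)$, and $\rho$ is finite. Therefore $\|g_q\|_\kappa\le c^q(q!)^{1/\kappa-1}$, which implies \eqref{eq:tail}.
\end{proof}

\subsection{Proof of the non-central limit theorem}\label{sec:nCLT}

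In this subsection $p\alpha<1$. Define the Hermite polynomials by $e^{zx-z^2v/2}=\sum_{q\ge0}z^q\He_q(x;v)/q!$. For a Gaussian integrator,
\begin{equation}\label{eq:wick}
I_p^\circ(e^{\otimes p})=\He_p(I_1^\circ(e);\|e\|^2).
\end{equation}
The next lemma shows that this identity holds asymptotically for $\sM$ when $e$ is spread thinly over a large set. The principle is that of Dynkin and Mandelbaum \cite{DyM}; see \cite{BC} for a version with triangular arrays of empirical measures.

\begin{Lem}\label{Lem:poly}
Let $e_{n,1},\ldots,e_{n,d}$ be regular functions, with the same $L$ for all $n$. Suppose that $\langle e_{n,i},e_{n,j}\rangle\to\Gamma_{ij}$, and that $\|e_{n,i}\|_r\to0$ for every integer $r\ge3$. Let $(\xi_i)$ be a centered Gaussian vector with covariance $\Gamma$. Then $(I_p(e_{n,i}^{\otimes p}))_{i\le d}$ converges in law to $(\He_p(\xi_i;\Gamma_{ii}))_{i\le d}$.
\end{Lem}

\begin{proof}
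Apply Lemma \ref{Lem:diagram} to any fixed product of the variables $I_1(e_{n,i})$ and $I_p(e_{n,i}^{\otimes p})$. Blocks with two cells have bounded weights. By H\"older's inequality, the weights of larger blocks tend to zero. So the expectation of the product differs by $o(1)$ from its Gaussian counterpart.

Taking products of single integrals only, we see that all moments of $(I_1(e_{n,i}))_i$ converge to those of $(\xi_i)$. The limit being Gaussian, the vector converges in law. Next, the quantity
\[
\E\Big[I_p(e_{n,i}^{\otimes p})-\He_p\big(I_1(e_{n,i});\|e_{n,i}\|^2\big)\Big]^2
\]
is a finite linear combination, with bounded coefficients, of expectations of the above kind. Its Gaussian counterpart is zero by \eqref{eq:wick}, so it tends to zero. The continuous mapping theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:nCLT}]
Let $0<\epsilon<1-p\alpha$. For every $F\in\cl H_p$ and $j\le n$, \eqref{eq:var}, \eqref{eq:kar} and Potter's bound give
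\[
\E S_j^2\le cj\lambda_{j,p}\le c(j/n)^{1+\epsilon}a_n^2 .
\]
This is \eqref{eq:tight}, so only the finite-dimensional distributions remain. By Lemma \ref{Lem:red} we may take $F$ simple. By \eqref{eq:var} applied in $\cl H_{p+1}$, the orders above $p$ contribute a variance $O(n\lambda_{n,p+1})=o(a_n^2)$. So we may assume that $F$ is a finite linear combination of variables $I_p(\phi^{\otimes p})$ with $\phi\in\cl T$.

\medskip\noindent\emph{Part 1: rescaled kernels.}
For $\phi\in\cl T$ and $s\in(0,1]$ define functions on $E\times\R$ and on $\R\times\R$, respectively, by
\[
\chi_n^\phi(s)=b_n^{1/2}\,\phi\circ T^{\ceil{ns}},\qquad
\chi_\infty^\phi(s)(v,y)=\mathrm B(\beta/2,1-\beta)^{-1/2}(s-v)_+^{\beta/2-1}\,\bar\phi(y).
\]
For $n\le\infty$, let $C_n^{\phi,\phi'}(s,s')$ be the integral of $\chi_n^\phi(s)\chi_n^{\phi'}(s')$ against the corresponding control measure. The beta integral gives
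\[
C_\infty^{\phi,\phi'}(s,s')=\langle\bar\phi,\bar\phi'\rangle\,|s-s'|^{-\alpha},\qquad s\ne s' .
\]
By \eqref{eq:mix} and regular variation, $C_n^{\phi,\phi'}\to C_\infty^{\phi,\phi'}$ off the diagonal. Choose $\alpha'\in(\alpha,1/p)$, and let $k=|\ceil{ns}-\ceil{ns'}|$. Since $n|s-s'|\le k+1\le n$, Potter's bound gives
\[
|C_n^{\phi,\phi'}(s,s')|\le cb_nu_k\le c\,b_n/b_{k+1}\le c|s-s'|^{-\alpha'} .
\]
By dominated convergence,
\begin{equation}\label{eq:Lp}
C_n^{\phi,\phi'}\to C_\infty^{\phi,\phi'}\quad\text{in }L^p((0,1]^2).
\end{equation}

Fix a pair $(\phi,t)$ with $t\in(0,1]$, and put
\[
h_n=\int_0^t\chi_n^\phi(s)^{\otimes p}\,ds,\qquad n\le\infty .
\]
The function $\chi^\phi_\infty(s)$ need not be square integrable, but its factor in $v$ is non-negative. Tonelli's theorem therefore shows that its time integrals, here and below, lie in $L^2$, and it justifies computing their inner products through $C_\infty$. For finite $n$,
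\begin{equation}\label{eq:hn}
\Big\|I_p(h_n)-\frac{b_n^{p/2}}nS_{\floor{nt}}\big(I_p(\phi^{\otimes p})\big)\Big\|\le c\,\frac{b_n^{p/2}}n\to0 .
\end{equation}
Writing $I_p^{\mathsf W}$ for the integral with respect to $\mathsf W$, we have from \eqref{eq:H} and \eqref{eq:Zpsi}
\begin{equation}\label{eq:hinf}
I_p^{\mathsf W}(h_\infty)=\Big(\frac{p!}{H(2H-1)}\Big)^{1/2}Z_{p,\beta}^{\bar\phi^{\otimes p}}(t).
\end{equation}
By \eqref{eq:hn}, \eqref{eq:hinf} and linearity, it suffices to show that $I_p(h_n)\to I_p^{\mathsf W}(h_\infty)$ in law, jointly for any finite family of pairs $(\phi,t)$.

\medskip\noindent\emph{Part 2: approximation by finitely many tensor powers.}
Divide $(0,t]$ into $J$ intervals $\Delta_1,\ldots,\Delta_J$ of length $\delta=t/J$. For $n\le\infty$ put
\[
e_{n,j}=\frac1\delta\int_{\Delta_j}\chi_n^\phi(s)\,ds,\qquad h_{n,J}=\delta\sum_{j=1}^Je_{n,j}^{\otimes p}.
\]
For $n=\infty$ this is the approximation of a Hermite process by Hermite variations of fractional Brownian motion, as in \cite{NNT}. For a function $C$ on $(0,t]^2$, let $\Pi_J'C$ be obtained by averaging the second variable over the interval $\Delta_j$ containing it. Let $\Pi_JC$ be obtained by averaging both variables in this way. Expanding the square gives, for $n\le\infty$,
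\[
\|h_n-h_{n,J}\|^2=\Phi_J(C_n^{\phi,\phi}),\qquad
\Phi_J(C)=\int_0^t\!\!\int_0^t\big[C^p-2(\Pi_J'C)^p+(\Pi_JC)^p\big]\,ds\,ds' .
\]
The operators $\Pi_J'$ and $\Pi_J$ are contractions of $L^p((0,t]^2)$. They converge strongly to the identity as $J\to\infty$, as one checks first on uniformly continuous functions. Hence $\Phi_J$ is continuous on $L^p$, and $\Phi_J(C)\to0$ for each $C\in L^p$. With \eqref{eq:Lp} this gives
\begin{equation}\label{eq:approx}
\lim_{J\to\infty}\lim_{n\to\infty}\|h_n-h_{n,J}\|=\lim_{J\to\infty}\|h_\infty-h_{\infty,J}\|=0 .
\end{equation}

\medskip\noindent\emph{Part 3: passage to the limit.}
Fix $J$, and collect the functions $e_{n,j}$ arising from all the pairs $(\phi,t)$ in the family. For finite $n$ they are regular, with a common $L$. By \eqref{eq:Lp}, their inner products converge to those of the functions $e_{\infty,j}$. Moreover $|e_{n,j}|\le c\,b_n^{1/2}n^{-1}\sum_{k=1}^n1_A\circ T^k$. So for each integer $r\ge3$, \eqref{eq:multi} and \eqref{eq:kar} give
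\[
\|e_{n,j}\|_r^r\le c\,b_n^{r/2}n^{-r}\cdot n\lambda_{n,1}^{r-1}\le c\,b_n^{1-r/2}\to0 .
\]
Lemma \ref{Lem:poly} applies with $\xi_j=I_1^{\mathsf W}(e_{\infty,j})$. Together with \eqref{eq:wick} for $\mathsf W$, it shows that $I_p(h_{n,J})\to I_p^{\mathsf W}(h_{\infty,J})$ in law, jointly over the family. By \eqref{eq:approx}, the isometry for multiple integrals and \cite[Theorem 3.2]{Bil}, we conclude that $I_p(h_n)\to I_p^{\mathsf W}(h_\infty)$ jointly in law.
\end{proof}

\end{document}
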